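# Definable reflexive graph lenses are homotopy coherent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lens over the reflexive graph of types and functions is a type operator with an action on functions that respects identities. Nothing is required about composition. We prove that in univalent type theory, with no parametricity axiom, every such lens given by closed terms is an ∞-functor: the composition law and each of its higher coherences has a closed proof. The result extends to a large class of reflexive graphs of structured types, including pointed types, groups, modules and spectra. Each of these graphs underlies an ∞-category, each closed homomorphism between them underlies an ∞-functor, and each closed family of edges between two such homomorphisms is coherently natural. It follows that a closed type operator has at most one closed lens structure, and that a closed family of equivalences between hom-types is always an adjunction of ∞-categories. Counterexamples show that neither closedness nor smallness can be dropped.

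**Conventions.** Let $\mathbb T$ be intensional Martin-Löf type theory with the following features:

- $\Pi$, $\Sigma$ and $\mathbf 1$ with their η-laws, identity types, and the inductive types $\mathbf 0,\mathbf 2,\mathbb N$;
- function extensionality, and a cumulative hierarchy $U_0,U_1,\dots$ of univalent Tarski universes strictly closed under these formers;
- for every span in a universe, a cocone in that universe with the universal property of a pushout. No judgemental rules are attached to pushouts.

Truncations, spheres and sequential colimits are then definable (Rijke 2017). We write $U$ for $U_0$ and call its elements *small*. A *closed* term is a term in the empty context, and it may use every universe. A *model* is a contextual category with the structure of $\mathbb T$. Morphisms of models are strict, and the syntax is the initial model. Statements about models and ∞-categories belong to the metatheory.

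## 1 Introduction

### 1.1 Lenses over graphs that are not univalent

Sterling (2024) introduced reflexive graph lenses in order to characterise identity types. A lens equips a family over a reflexive graph with transport along edges and a unit law. He shows that lenses of path objects are equivalent to fibrations of reflexive graphs, and that their lens structure is unique when the base is univalent. Over such a base no further laws are needed, since edges are identifications.

The definition also makes sense when the edges are homomorphisms. Let $\mathcal U$ be the reflexive graph of small types and *functions*. A lens over $\mathcal U$ with small discrete components consists of
$$F:U\to U,\qquad \mathsf{map}:\prod_{X,Y:U}(X\to Y)\to(FX\to FY),\qquad \prod_{X:U}\mathsf{map}\,\mathsf{id}_X=\mathsf{id}_{FX}.$$
Suspension, truncation and most other constructions of synthetic homotopy theory are first obtained in this form. To be an ∞-functor, $F$ must also preserve composition, the witnesses must be compatible with associativity, and so on in every dimension. These laws are usually established by hand for each construction, and only in low dimensions.

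### 1.2 Coherence for closed terms

We show that the displayed data already suffice, provided that they are closed.

By a *definable ∞-category* we mean a sequence of closed types forming a Reedy fibrant semisimplicial type, with closed proofs of the Segal and completeness conditions (Capriotti and Kraus 2018). A *definable ∞-functor* is a sequence of closed terms forming a semisimplicial map that preserves invertible edges (Kraus 2021). In both cases the dimension is an external number.

The *structure graphs* of Definition 3 are built by adjoining sorts and operations whose arities are arbitrary closed lenses. They include $\mathcal U$ and the usual graphs of algebraic structures and homomorphisms.

**Theorem 1 (Coherence).** *Let $\mathcal A$ and $\mathcal B$ be structure graphs.*

1. *There is a definable ∞-category $N\mathcal A$ whose objects are the vertices of $\mathcal A$, whose morphisms are equivalent to its edges, and whose identities are its reflexivity data. Moreover, $N\mathcal U$ is the ∞-category of small types.*
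2. *Every closed homomorphism of reflexive graphs $f:\mathcal A\to\mathcal B$ extends to a definable ∞-functor $Nf$, constructed from the vertex map of $f$ alone. In particular, every closed small covariant lens over $\mathcal A$ extends to a left fibration over $N\mathcal A$.*
3. *Let $f,g:\mathcal A\to\mathcal B$ be closed homomorphisms, and let $\alpha$ be a closed family of edges from $fx$ to $gx$. Then $\alpha$ underlies a natural transformation $Nf\to Ng$ in every model, including the syntax over any context.*

The terms produced belong to $\mathbb T$ itself. They are therefore valid in every model, including the simplicial model and the models presenting Grothendieck ∞-toposes (Shulman 2019).

No positivity is assumed. For example, set truncation may be defined as the image of a map $X\to(X\to\mathsf{Prop})$, brought back into $U$ by the join construction. The theorem applies to this term as it stands.

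### 1.3 Discussion of related work

**Relational parametricity.** It is folklore in functional programming that the composition law for $\mathsf{map}$ follows from the identity law by the free theorems of Reynolds (1983) and Wadler (1989). Atkey, Ghani and Johann (2014) give a reflexive graph model of dependent type theory with discrete small types, and Proposition 13 is a homotopical form of their identity extension property. Ghani, Nordvall Forsberg and Orsanigo (2016) treat proof-relevant relations for System F. Uemura (2017) proves an abstraction theorem for closed terms of homotopy type theory and derives naturality squares at particular types. Theorem 1 covers arbitrary closed small operators, in all dimensions.

**Parametricity as an axiom.** The closest results are Lord's (Lord 2025; see the account in Aberlé 2026, §3.3). He assumes that every map from $U$ to a small type is constant. He deduces that identity-preserving graph maps between suitable wild categories are functors, and that families of maps between them are natural. Aberlé (2026) uses the same axiom to define infinitely coherent structures uniformly. That axiom refutes excluded middle, so it fails in the simplicial model. We restrict to closed terms instead, and obtain proofs that do not use it. We do not give a uniform definition of semisimplicial types. Cavallo and Harper (2021) obtain coherences by adding parametricity to cubical type theory.

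**Directed type theory and wild categories.** Functoriality is automatic in the simplicial type theory of Riehl and Shulman (2017), where Gratzer, Weinberger and Buchholtz (2024) prove a directed structure identity principle. Our covariance condition is modelled on theirs, and the auxiliary vertex of Lemma 16 replaces the connection squares used in that setting. Within ordinary homotopy type theory, Hart (2026) shows that a wild left adjoint need not preserve colimits, and gives a sufficient coherence condition. Corollary 26 shows that closed adjunctions between structure graphs always come from adjunctions of ∞-categories.

### 1.4 The structure of this paper

Section 2 defines structure graphs. Section 3 interprets $\mathbb T$ in diagrams over the faces of a simplex and proves identity extension. Section 4 contains the central step: closed lenses send graphs of functions to graphs of functions, in every dimension. Section 5 constructs the nerve. Section 6 proves Theorem 1 and gives applications and counterexamples.

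## 2 Reflexive graphs of structures

A reflexive graph $\mathcal A$ has a type of vertices $|\mathcal A|$, edge types $\mathsf{Hom}(x,y)$, and reflexivity data $\mathsf{rx}\,x:\mathsf{Hom}(x,x)$. A homomorphism acts on vertices and edges, and preserves $\mathsf{rx}$ up to a given identification.

**Definition 2 (Lens).** A *covariant lens* over $\mathcal A$ is a family $F:|\mathcal A|\to U$ with maps $p_*:Fx\to Fy$ for $p:\mathsf{Hom}(x,y)$ and a *unitor* $(\mathsf{rx}\,x)_*u=u$. Equivalently, it is a homomorphism $\mathcal A\to\mathcal U$. A *contravariant lens* is a covariant lens over $\mathcal A^{\mathrm{op}}$.

The *total graph* $\mathcal A.F$ of a covariant lens has vertices $(x,u)$ with $u:Fx$, and edges $(p,q)$ with $q:p_*u=u'$.

These are Sterling's lenses with small discrete components. If $G$ is a covariant lens over $\mathcal A.F$, then $\Sigma G(x):\equiv\sum_uG(x,u)$ is a covariant lens over $\mathcal A$, with $p_*(u,g):\equiv(p_*u,(p,\mathsf{refl})_*g)$.

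**Definition 3 (Structure graph).** The *structure graphs* are generated from the terminal graph by the following constructions. Here $F$ is a closed covariant lens over $\mathcal A$, and $G$ is a closed covariant lens over $\mathcal A.F$.

1. The opposite $\mathcal A^{\mathrm{op}}$ and the product $\mathcal A\times\mathcal B$.
2. The discrete graph $\triangle|\mathcal A|$, whose edges are identifications.
3. *Adjoining a sort.* The vertices of $\mathcal A.\mathsf{Fam}(F)$ are pairs $(x,Y)$ with $Y:Fx\to U$. An edge to $(y,Y')$ consists of $p:\mathsf{Hom}(x,y)$ and an element of
$$\textstyle\prod_u\,Yu\to Y'(p_*u).$$
4. *Adjoining an operation.* The vertices of $\mathcal A.\mathsf{Sec}(F,G)$ are pairs $(x,s)$ with $s:\prod_uG(x,u)$. An edge to $(y,s')$ consists of $p:\mathsf{Hom}(x,y)$ and an element of
$$\textstyle\prod_u\,(p,\mathsf{refl})_*(su)=s'(p_*u).$$

In (3) and (4), reflexivity is obtained by transport along the unitors. In (2), univalence makes the edge types equivalent to small types, by which we replace them. Thus all edge types are small. A structure graph always comes with its derivation.

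The last two constructions follow the pattern of the signatures of Kaposi and Kovács (2020).

**Example 4.** Adjoining a sort with $F=\mathbf 1$ to the terminal graph gives $\mathcal U$. Adjoining operations gives pointed types, magmas, and algebras or coalgebras for any closed lens.

An equation is an operation valued in an identity type. Contractibility of a lens takes two operations, a centre and a contraction, and this allows us to impose truncatedness and invertibility. Up to equivalence of reflexive graphs, we obtain groups, rings, modules and spectra. Discrete graphs supply fixed parameters, such as a ring of scalars.

**Definition 5 (Telescopes and carriers).** A *telescope* is a closed type obtained from $\mathbf 1$ by repeatedly adjoining either an element of $B(x)$ or a *sort* $Y:B(x)\to U$. Here $B$ is a closed small family over the preceding components. The vertices of a structure graph form a telescope, after reassociation.

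The *carriers* of a structure graph are the total spaces $\sum_uYu$ of its sorts, each regarded as a closed lens. A newly adjoined sort is covariant. Opposites reverse variances, and products and extensions retain them. In a discrete graph, each carrier is counted with both variances.

## 3 Diagram models and identity extension

### 3.1 Diagrams over a simplex

A model $\mathcal C$ is a fibration category, and its localisation $\mathbf C$ is a locally cartesian closed ∞-category (Kapulkin 2017; Cisinski 2019, §7.6). In $\mathbf C$, sums, products, identity types and pushouts have their usual meaning. The invertible maps are exactly the type-theoretic equivalences. By univalence, $\mathrm{Map}(B,U)$ is the space of small maps into $B$. We write $\mathbf C_s$ for the full subcategory of small objects.

Slices of models are models, and our arguments apply to an arbitrary $\mathcal C$. By the Yoneda lemma, we may therefore reason about global points throughout. Applying the conclusions to the syntax over a generic context yields closed terms.

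For a finite nonempty set $V\subset\mathbb N$, let $P(V)$ be the poset of its nonempty subsets. Let $\mathcal C[V]$ consist of the Reedy fibrant presheaves on $P(V)$, and let $\mathcal C^\to$ consist of the Reedy fibrant arrows.

**Proposition 6 (Diagram models).**

1. *Both $\mathcal C[V]$ and $\mathcal C^\to$ are models, functorially in $\mathcal C$, and $\mathcal C[\{v\}]=\mathcal C$. Restriction along order-preserving injections is a morphism of models, as is the projection of $\mathcal C^\to$ to its base.*
2. *The localisation of $\mathcal C[V]$ is $\mathbf C[V]:=\mathrm{Fun}(P(V)^{\mathrm{op}},\mathbf C)$, compatibly with restriction. Smallness is levelwise, and $\mathbf 0,\mathbf 2,\mathbb N$ are interpreted by constant diagrams.*

*Proof.* Kapulkin and Lumsdaine (2021) construct these models, with their restriction maps, for $\Pi,\Sigma,\mathbf 1$, identity types and function extensionality. Shulman (2015) constructs their univalent universes; see also Kaposi, Huber and Sattler (2019). We add the remaining formers.

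The model is built one face at a time, starting from $\mathcal C$ at each vertex. Let $M$ be the matching functor of a new face. A type $A$ acquires a new component, which is a family $A^\bullet$ over $MA$. For example, $U^\bullet(A)$ is $MA\to U$.

Put $\mathbf 0^\bullet(e):\equiv\mathbf 0$ and $\mathbf 2^\bullet(b):\equiv\sum_{i:\mathbf 2}(\iota i=b)$, where $\iota$ selects the images of the two constructors under $M$. Let $z$ and $s$ be the images of zero and successor. Put $\mathbb N^\bullet(n):\equiv\sum_{m:\mathbb N}T(m,n)$, where
$$T(0,n):\equiv(z=n),\qquad T(m+1,n):\equiv\textstyle\sum_{n'}T(m,n')\times(s\,n'=n).$$
The constructors use $\mathsf{refl}$. The eliminators use recursion followed by based identification induction, so the computation rules hold judgementally. Since $\sum_nT(m,n)$ is contractible, the new total space is again $\mathbb N$, and the restriction maps preserve zero and successor. Hence the diagram is constant. The same holds for $\mathbf 0$ and $\mathbf 2$.

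Given a span whose pushout on the boundary is $L$, form the pushout $L'$ of the new total spaces. It maps to $ML$, and we let $L^\bullet$ be the family of fibres. The extensions of a boundary map out of $L$ are sections of a family over $L'$. By the dependent universal property of $L'$, these correspond to the extensions of its cocone. Thus the map from functions to cocones is a levelwise equivalence, hence an equivalence.

Each component depends only on the boundary of its face, so restriction is strict. Proofs of postulated propositions can be taken to lie over those already chosen on the boundary.

Localisation of a fibration category commutes with Reedy diagrams over a finite direct category (Cisinski 2019, §7.6), which gives the first claim of (2). Small maps are closed under pullback, composition and diagonals, so Reedy smallness is levelwise smallness. ∎

**Notation 7.** For a closed type $A$, let $[\![A]\!]_V$ be the value at $V$ of its interpretation in $\mathcal C[V]$. Let $A\langle V\rangle$ be its space of points. For $x\in A\langle V\rangle$ and a closed family $B$ over $A$, we obtain an object $B(x)$ of $\mathbf C[V]$. The points of $B(x)$ are the points of its top value $B(x)_V$.

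As $V$ ranges over the sets $[n]$, the objects $[\![A]\!]_{[n]}$ form a semisimplicial type. Every closed function induces a semisimplicial map.

### 3.2 Variance

**Definition 8 (Covariance).** Let $v,w\in V$ be distinct. A map $A\to\Gamma$ in $\mathbf C[V]$ is *$(v,w)$-covariant* if
$$A_\sigma\longrightarrow\Gamma_\sigma\times_{\Gamma_{\sigma\setminus w}}A_{\sigma\setminus w}$$
is an equivalence whenever $v,w\in\sigma$. It is *$(v,w)$-degenerate* if it is both $(v,w)$-covariant and $(w,v)$-covariant. We apply these terms to objects by taking $\Gamma=1$.

For $V=\{0,1\}$, an object is a span. It is $(0,1)$-covariant when it is the graph of a function, and degenerate when it is the graph of an equivalence.

**Lemma 9.** *The $(v,w)$-covariant maps are closed under pullback, composition and diagonals. If $g$ and $gf$ are covariant, so is $f$. Constant diagrams are covariant, and so are pushouts of small covariant families over a common base.*

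*Proof.* All but the last claim follow by pasting pullback squares. Pushouts are computed levelwise, and they are stable under pullback because $\mathbf C$ is locally cartesian closed. ∎

**Lemma 10 (Variance of products).** *If $A\to\Gamma$ is $(w,v)$-covariant and $B\to A$ is $(v,w)$-covariant, then $\prod_AB\to\Gamma$ is $(v,w)$-covariant.*

*Proof.* Fix $\sigma$ containing $v,w$, and a map $T\to\Gamma_\sigma$. Restrict to $P(\sigma)$ and pull back to the constant diagram on $T$. Then $A$ becomes a $(w,v)$-covariant object. We must show that the sections of $B\to A$ over $P(\sigma)$ restrict equivalently to $P(\sigma\setminus w)$. We pass through the subposet
$$R=\{\tau\in P(\sigma): w\in\tau\Rightarrow v\in\tau\}.$$

The inclusion $R\subset P(\sigma)$ has a left adjoint $\ell$, which adds $v$ to each set containing $w$. Left Kan extension of presheaves along the inclusion is therefore $\ell^*$. Each map $A_{\ell\tau}\to A_\tau$ is an equivalence, so $A$ is left Kan extended from $R$. Hence sections over $P(\sigma)$ restrict equivalently to $R$.

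The inclusion $j:P(\sigma\setminus w)\subset R$ has the right adjoint $\tau\mapsto\tau\setminus w$, so $(j_*j^*X)_\tau=X_{\tau\setminus w}$. Covariance of $B\to A$ says that, over $R$, it is the pullback of $j_*j^*B\to j_*j^*A$. Hence sections over $R$ restrict equivalently to $P(\sigma\setminus w)$. ∎

**Lemma 11 (Degenerate diagrams).** *Restriction is an equivalence from the $(v,w)$-degenerate objects of $\mathbf C[V]$ to $\mathbf C[V\setminus w]$. Its inverse is $q^*$, where $q:P(V)\to P(V\setminus w)$ collapses $w$ to $v$.*

*Proof.* Inverse image is a fully faithful right adjoint of $q$. Thus $q^*$ is fully faithful, and its image consists of the diagrams inverting every inclusion $\sigma\subset q^{-1}q\sigma$. These are the degenerate diagrams. Restriction is a left inverse of $q^*$. ∎

### 3.3 Identity extension

A closed small type may be constructed using large types, which are not degenerate. The next lemma shows that such detours are harmless.

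**Lemma 12 (Subuniverses).** *Let $\mathcal M$ be a model. Let $Q$ be a family of small propositions over $U$ in $\mathcal M$, closed under all the small type formers. Let $x$ be a global element of a telescope $A$ such that $\prod_uQ(Yu)$ holds for each sort $Y$ of $x$. Then $Q(Bx)$ holds for every closed $B:A\to U$.*

*Proof.* A type of $\mathcal M^\to$ is a type $X$ of $\mathcal M$ with a family $X^\bullet$ over it. Replace the interpretation of the first universe by
$$U^\bullet(X):\equiv\sum_{X^\bullet:X\to U}\Big(\prod_{a:X}\mathsf{isContr}(X^\bullet a)\Big)\times Q(X).$$
Decoding and the inclusion into $U_1$ forget the two added conditions. These are propositions, so the universe remains univalent.

It also remains closed under the type formers. The first condition says that $\sum_aX^\bullet a\to X$ is an equivalence, and the small formers preserve equivalences. The second is preserved by the assumption on $Q$. For dependent formers we use that each $X^\bullet a$ is inhabited, so that the hypothesis on a family over $X$ is available at every $a$.

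We obtain a model with a strict morphism to $\mathcal M$. Lift $x$ to this model, one component at a time. An element of a small type lifts because the family over that type is contractible. A sort lifts by choosing the constant family $\mathbf 1$ and using the hypothesis on $x$.

By initiality, $B$ has an interpretation in the new model lying over its interpretation in $\mathcal M$. Applying it to the lift of $x$ gives an element of $U^\bullet(Bx)$, and hence of $Q(Bx)$. ∎

Call a point of a telescope *$(v,w)$-degenerate* if the total space of each of its sorts is $(v,w)$-degenerate.

**Proposition 13 (Identity extension).** *Let $A$ be a telescope.*

1. *If $x\in A\langle V\rangle$ is $(v,w)$-degenerate, then so is $B(x)$ for every closed $B:A\to U$.*
2. *Restriction is an equivalence from the $(v,w)$-degenerate points of $A\langle V\rangle$ to $A\langle V\setminus w\rangle$.*

*Proof.* Define a family of propositions $Q$ over $U$ in $\mathcal C[V]$ as follows. At a face containing $v$ and $w$, its component asserts the two equivalences of Definition 8 for the universal family. Its other components are $\mathbf 1$. A small family satisfies $Q$ exactly when it is degenerate. By Proposition 6 and Lemmas 9 and 10, $Q$ is closed under all the small formers.

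We prove (1) by induction on the length of $A$. The indexing type of each sort is degenerate by the induction hypothesis. By Lemma 9, each sort is therefore a degenerate family, and Lemma 12 applies.

For (2), induct again and compare fibres over a degenerate point $x$ of the preceding components. By (1), $B(x)$ is degenerate, so its points restrict equivalently. A degenerate sort indexed by $B(x)$ is a small degenerate object over $B(x)$. These restrict equivalently by Lemma 11. ∎

**Construction 14 (Constant points).** Call a point *constant* if it is degenerate for every pair of vertices. By Proposition 13 and Lemma 11, the constant points of $A$ form a semisimplicial object whose face maps are all equivalences.

The semisimplex category is weakly contractible. Hence this object is identified with the constant semisimplicial object on $A$, in an essentially unique way that is the identity in degree zero. Write $a\mapsto ca$ for this identification.

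Closed maps between telescopes preserve constant points by Proposition 13(1). By uniqueness, they commute with $c$. For $A=U$, uniqueness identifies $cX$ with the constant diagram on $X$.

## 4 Closed lenses preserve variance

**Definition 15 (Directed points).** Let $\mathcal A$ be a structure graph. A point $x\in|\mathcal A|\langle V\rangle$ is *$(v,w)$-directed* if its covariant carriers are $(v,w)$-covariant and its contravariant carriers are $(w,v)$-covariant.

Thus $x$ is degenerate exactly when it is directed both ways. We shall establish the following property, in every model and for every $V$:

> **(H)** If $x$ is $(w,v)$-directed and $y$ is $(v,w)$-directed, then $\mathsf{Hom}(x,y)$ is $(v,w)$-covariant.

Property (H) for $\mathcal A$ is the same statement as (H) for $\mathcal A^{\mathrm{op}}$.

**Lemma 16 (The auxiliary vertex).** *Suppose that $\mathcal A$ satisfies (H), and let $x$ be $(v,w)$-directed. Then $F(x)$ is $(v,w)$-covariant for every closed covariant lens $F$, and $(w,v)$-covariant for every closed contravariant lens $F$.*

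*Proof.* By duality, assume that $F$ is covariant. After restricting to a face, it suffices to prove that $F(x)_V\to F(x)_W$ is an equivalence, where $W=V\setminus w$.

Choose a new vertex $k$. By Proposition 13(2), $x$ has two extensions to $V+k$: a $(v,k)$-degenerate extension $x'$ and a $(w,k)$-degenerate extension $x''$.

By Lemma 11, the carriers of $x'$ are pulled back from those of $x$ by collapsing $k$ to $v$. Hence $x'$ is $(k,w)$-directed. Since $x''$ is $(w,k)$-directed, (H) shows that $\mathsf{Hom}(x',x'')$ is $(w,k)$-covariant. The point $\mathsf{rx}\,x$ on the face $V$ therefore extends to a point $p$ of $\mathsf{Hom}(x',x'')$.

Put $X'=F(x')$ and $X''=F(x'')$, and consider $t=p_*:X'\to X''$. By the unitor, $t$ is an equivalence at every face of $V$. By Proposition 13(1), $X'$ is $(v,k)$-degenerate and $X''$ is $(w,k)$-degenerate. We obtain the following diagram:
$$\begin{array}{ccc}
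X'_{V+k}&\xrightarrow{\ t_{V+k}\ }&X''_{V+k}\\
{\scriptstyle r}\big\downarrow&&\big\downarrow{\scriptstyle\simeq}\\
X'_{W+k}&\xrightarrow{\ t_{W+k}\ }&X''_{W+k}\\
{\scriptstyle\simeq}\big\downarrow&&\big\downarrow{\scriptstyle d}\\
X'_W&\xrightarrow{\ \simeq\ }&X''_W
\end{array}$$
Deleting $k$ identifies the top map with $t_V$, so the top map is an equivalence. Thus both $t_{W+k}\circ r$ and $d\circ t_{W+k}$ are equivalences. By the two-out-of-six property, so is $r$.

Finally, deleting $k$ from the source and target of $r$ identifies it with $F(x)_V\to F(x)_W$. ∎

**Theorem 17.** *Every structure graph satisfies (H). Every closed homomorphism between structure graphs preserves $(v,w)$-directed points.*

*Proof.* We prove (H) by induction on the derivation. The terminal graph, opposites and products are immediate. In a discrete graph, directed points are degenerate, so Proposition 13(1) applies to the edge family.

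In the remaining cases, the new edge type is a family over $\mathsf{Hom}(x,y)$, and $\mathsf{Hom}(x,y)$ is $(v,w)$-covariant by induction. It suffices to show that this family is $(v,w)$-covariant. We may use Lemma 16 for $\mathcal A$.

For a sort, the family is a product of the types $Y'(p_*u)$, indexed by $\sum_uYu$. The indexing object is $(w,v)$-covariant by assumption. The factors are pulled back from $\sum_uY'u\to F(y)$, which is $(v,w)$-covariant because its source and target are. Apply Lemma 10.

For an operation, the family is a product indexed by the $(w,v)$-covariant object $F(x)$. Its factors are identity types in a pullback of $\Sigma G(y)\to F(y)$, which is again $(v,w)$-covariant. Apply Lemmas 9 and 10.

Finally, let $f:\mathcal A\to\mathcal B$ be a closed homomorphism. Each carrier of $\mathcal B$ pulls back along $f$ to a closed lens over $\mathcal A$ of the same variance. Lemma 16 gives the second claim. ∎

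## 5 The nerve of a structure graph

### 5.1 Segal conditions and completeness

We use the following theorem of Harpaz (2015). Forgetting degeneracies identifies ∞-categories with complete semi-Segal spaces, and functors with semisimplicial maps that preserve invertible edges.

**Lemma 18.** *The objects of $\mathbf C[[n]]$ that are $(i,j)$-covariant for all $i<j$ form the ∞-category $\mathrm{Fun}([n],\mathbf C)$, naturally in injections. Reversing the variances gives $\mathrm{Fun}([n]^{\mathrm{op}},\mathbf C)$.*

*Proof.* The functor $\min:P([n])^{\mathrm{op}}\to[n]$ has the fully faithful left adjoint $i\mapsto\{i,\dots,n\}$. Precomposition with $\min$ is therefore fully faithful. Its image consists of the diagrams that invert inclusions of faces with the same minimum, which is the stated condition. For the reversed variances, use $\max$. ∎

**Construction 19 (Nerve).** Let $N\mathcal A_n$ be the subtype of $[\![\,|\mathcal A|\,]\!]_{[n]}$ consisting of the points that are $(i,j)$-directed for all $i<j$.

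Directedness is a proposition and is inherited by faces. Thus $N\mathcal A$ is a Reedy fibrant semisimplicial type, with $N\mathcal A_0=|\mathcal A|$.

**Proposition 20.** *The nerve $N\mathcal A$ is a definable ∞-category, and its invertible edges are the degenerate ones. In any model, $N\mathcal U$ presents $\mathbf C_s$.*

*Proof.* The last claim is Lemma 18 together with univalence. We prove the first on spaces of points in an arbitrary model, by simultaneous induction for $\mathcal A$ and $\mathcal A^{\mathrm{op}}$. The terminal graph, opposites and products are immediate. The nerve of a discrete graph is constant by Construction 14.

Suppose that the claim holds for $\mathcal A$, and let $F$ be a closed covariant lens. By Lemmas 16 and 18, $F$ induces a semisimplicial map from $N\mathcal A$ to the nerve of $\mathbf C_s$. This map preserves degenerate edges, so it is a functor.

A directed sort over $F(x)$ is a functor $[n]\to\mathbf C_s$ equipped with a map to $F(x)$. Therefore
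$$N(\mathcal A.\mathsf{Fam}(F))\simeq N\mathcal A\times_{\mathbf C_s}\mathrm{Fun}([1],\mathbf C_s),$$
where the pullback is along the codomain functor.

Similarly, $x\mapsto(\Sigma G(x)\to F(x))$ is a functor $N\mathcal A\to\mathrm{Fun}([1],\mathbf C_s)$. An operation is a section of this arrow. Let $\mathbf S$ be the ∞-category of arrows of $\mathbf C_s$ equipped with a section. Then
$$N(\mathcal A.\mathsf{Sec}(F,G))\simeq N\mathcal A\times_{\mathrm{Fun}([1],\mathbf C_s)}\mathbf S.$$

Both are pullbacks of ∞-categories. Their invertible edges are the componentwise invertible ones, which are the degenerate ones. For the opposite graphs, replace each ∞-category of diagrams by its opposite. ∎

The constant edge $ca$ is invertible, and the constant triangle makes it idempotent. It is therefore the identity of $a$.

### 5.2 Morphisms of the nerve are edges of the graph

Let $V=\{v,w\}$, in either order. Let $z$ be a $(v,w)$-directed point, with $z_v=a$ and $z_w=b$.

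**Construction 21 (Comparison of edges).** By (H), $\mathsf{Hom}(ca,z)$ is $(v,w)$-covariant. It therefore has an essentially unique point $p$ with $p_v=\mathsf{rx}\,a$. Define
$$e(z):=p_w:\mathsf{Hom}(a,b).$$
Applying this construction to the generic edge makes $e$ a closed term.

**Computation 22.** We have $e(ca)=\mathsf{rx}\,a$, by taking $p=\mathsf{rx}(ca)$.

For a closed homomorphism $f$, we have $e(fz)=f(e(z))$. Indeed, $f$ commutes with $c$, so $fp$ is a point of $\mathsf{Hom}(c(fa),fz)$ whose value at $v$ is reflexivity.

For $\mathcal A=\mathcal U$, the point $p$ is a map of spans that is the identity at $v$. Hence $e(z)$ is the function whose graph is $z$. It follows that, for any closed covariant lens $F$, the span $F(z)$ is the graph of $e(z)_*$.

**Proposition 23.** *The map $e$ is an equivalence from the directed edges between $a$ and $b$ to $\mathsf{Hom}(a,b)$.*

*Proof.* We induct on the derivation, treating both orders of $v,w$ together.

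Let $E(a)$ be the space of pairs $(z,p)$, with $z$ directed and $p$ a point of $\mathsf{Hom}(ca,z)$, equipped with an identification $(z_v,p_v)=(a,\mathsf{rx}\,a)$. By (H), this is the space of directed edges starting at $a$. We must show that evaluation at $w$ is an equivalence
$$E(a)\longrightarrow\textstyle\sum_b\mathsf{Hom}(a,b).$$
The terminal graph and products are immediate. For a discrete graph, both sides are contractible.

For the two extensions, we compare fibres over a fixed $(z,p)\in E(a)$. Evaluation at $w$ is a cocartesian fibration from spans to $\mathbf C$. Its cocartesian maps are those that are invertible at $v$ and at $\{v,w\}$.

*Operations.* Fix an operation $s$ on $a$. The type of operations $s'$ equipped with an edge from $s$ over $\mathsf{rx}\,a$ is contractible, because $(\mathsf{rx}\,a)_*$ is an equivalence. The condition at $v$ may therefore be dropped. The fibre is the space of diagonal fillers in
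$$\begin{array}{ccc}
F(ca)&\longrightarrow&\Sigma G(z)\\
{\scriptstyle p_*}\big\downarrow&&\big\downarrow\\
F(z)&=&F(z),
\end{array}$$
where the top map sends $u$ to $p_*(u,su)$.

The left map is invertible at $v$ by the unitor. It is also invertible at $\{v,w\}$, since its source and target are covariant. It is thus cocartesian, so fillers correspond to fillers at $w$. These are the operations on $z_w$ equipped with an edge from $s$ over $p_w$.

*Sorts.* Fix a sort $Y$ on $a$, and let $K$ be the total space of the corresponding sort of $c(a,Y)$. A sort on $z$ with an edge over $p$ is a factorisation
$$K\longrightarrow K'\longrightarrow F(z)$$
of the composite $K\to F(ca)\to F(z)$, with $K'$ small.

By univalence, the condition at $v$ says that $K_v\to K'_v$ is an equivalence. Given this, $K'$ is covariant exactly when $K\to K'$ is also invertible at $\{v,w\}$. The fibre therefore consists of the factorisations whose first map is cocartesian. These correspond to factorisations at $w$ through a small object, as required.

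*Opposites.* Regard $z$ as an edge of $\mathcal A^{\mathrm{op}}$. Its comparison edge is $q_v$, where $q$ is the point of $\mathsf{Hom}(z,cb)$ with $q_w=\mathsf{rx}\,b$. It suffices to show that $q_v=p_w$.

Label the vertices of a triangle $v,m,w$, with $m$ in the middle. By the unit laws of the nerve, there are directed triangles $t$ and $t'$ with short edges $(ca,z)$ and $(z,cb)$ respectively, both having long edge $z$.

The first edge of $t$ is degenerate, so $t$ is $(m,v)$-directed by Lemma 18. Since $t'$ is $(v,m)$-directed, $\mathsf{Hom}(t,t')$ is $(v,m)$-covariant. The point $\mathsf{rx}\,z$ on the long edge therefore extends over the triangle. By uniqueness, its restrictions to the short edges are $p$ and $q$. Both $p_w$ and $q_v$ are its value at $m$. ∎

## 6 Coherence of definable constructions

### 6.1 Proof of the coherence theorem

Part (1) of Theorem 1 is Propositions 20 and 23, with Computation 22. In particular, the edges of a structure graph acquire a closed, unital composition operation.

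For (2), the vertex map of $f$ induces a semisimplicial map of interpretations. By Theorem 17, this restricts to $Nf:N\mathcal A\to N\mathcal B$. It preserves degenerate edges, which are the invertible ones. By Computation 22, its action on morphisms is the given action of $f$ on edges.

For (3), fix a model. By (H) and Lemma 18, the points of the edge family of $\mathcal B$ define a functor on $N(\mathcal B^{\mathrm{op}})\times N\mathcal B$. Transpose it to
$$h:N\mathcal B\longrightarrow\mathrm{Fun}(N(\mathcal B^{\mathrm{op}}),\mathrm{Spaces}).$$

Transporting $\mathsf{rx}\,y$ in the first variable gives the comparison map of $\mathcal B^{\mathrm{op}}$. By Proposition 23, $h(y)$ is therefore corepresented by $y$, with universal element $\mathsf{rx}\,y$. Transporting $\mathsf{rx}\,y$ in the second variable gives the comparison map of $\mathcal B$. By the Yoneda lemma, this is the action of $h$ on mapping spaces. Hence $h$ is fully faithful.

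Now interpret the closed term
$$\lambda k.\,\alpha_x\circ k\ :\ \mathsf{Hom}(y,fx)\to\mathsf{Hom}(y,gx).$$
It gives a map of left fibrations over $N(\mathcal B^{\mathrm{op}})\times N\mathcal A$, that is, a natural transformation $h\circ Nf\to h\circ Ng$. By full faithfulness, this comes from a transformation $Nf\to Ng$. Its component at $x$ is $\alpha_x\circ\mathsf{rx}=\alpha_x$. ∎

When $\mathcal B=\mathcal U$, the interpretation of $\alpha$ is itself the required transformation, given by a sequence of closed terms.

### 6.2 Case study: composition, lens structures and adjunctions

The first application confirms that the nerves of familiar graphs have the familiar composition.

**Corollary 24 (Composition is forced).** *Any closed composition operation on a structure graph that satisfies $\mathsf{rx}\circ p=p$ agrees with the composition of its nerve. In particular, it is provably associative.*

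*Proof.* The operation makes $\mathsf{Hom}$ a closed lens over $\triangle|\mathcal A|\times\mathcal A$. By Computation 22, the span $\mathsf{Hom}(ca,z)$ is the graph of postcomposition with $e(z)$.

Let $t$ be a triangle of the nerve with first vertex $a$. Extend $\mathsf{rx}\,a$ to a point of $\mathsf{Hom}(ca,t)$. Its values at the vertices $1$ and $2$ are $e(t_{01})$ and $e(t_{02})$. Its restriction to $\{1,2\}$ then gives $e(t_{02})=e(t_{12})\circ e(t_{01})$. ∎

The next result extends Sterling's uniqueness of lens structures to bases that are not univalent, for closed terms.

**Corollary 25 (Uniqueness of lens structures).** *Any two closed covariant lens structures on a closed small family over a structure graph are provably equal.*

*Proof.* By Theorem 1(2), both actions agree with that of $NF$, which depends only on the family $F$. This gives a closed homotopy $H_p$ between them.

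Let $\nu,\nu'$ be their unitors, and put $\delta_u:=\nu_u^{-1}\cdot H_{\mathsf{rx}}(u)\cdot\nu'_u$. Replace $H_p(u)$ by $\mathsf{ap}_{p_*}(\delta_u^{-1})\cdot H_p(u)$. Naturality of the homotopy $\nu$ shows that the new homotopy satisfies $H_{\mathsf{rx}}(u)\cdot\nu'_u=\nu_u$. Function extensionality now identifies the two structures. ∎

**Corollary 26 (Adjunctions).** *Let $f:|\mathcal A|\to|\mathcal B|$ and $g:|\mathcal B|\to|\mathcal A|$ be closed functions between the vertices of structure graphs. Suppose that there is a closed family of equivalences*
$$\theta:\mathsf{Hom}(fx,y)\simeq\mathsf{Hom}(x,gy).$$
*Then $f$ and $g$ extend to definable ∞-functors, and $Nf\dashv Ng$ in every model. In particular, $Nf$ preserves all colimits that exist.*

*Proof.* Put $\eta:=\theta(\mathsf{rx})$ and $\varepsilon:=\theta^{-1}(\mathsf{rx})$. The formulas $f(p):=\theta^{-1}(\eta\circ p)$ and $g(k):=\theta(k\circ\varepsilon)$ preserve reflexivity, so they define closed homomorphisms. By Theorem 1(3), $\eta$ underlies a natural transformation $\mathrm{id}\to Ng\circ Nf$.

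Both sides of $\theta$ are closed lenses over $\triangle|\mathcal A|\times\mathcal B$, so $\theta$ is natural in $y$. Hence $\theta(k)=g(k)\circ\eta$. The map $k\mapsto g(k)\circ\eta$ is thus an equivalence of mapping spaces, which says that $\eta$ is the unit of an adjunction. ∎

For example, the bare equivalence $(\Sigma X\to_*Y)\simeq(X\to_*\Omega Y)$ suffices to produce the adjunction of ∞-categories between suspension and loops.

### 6.3 Necessity of the hypotheses

**Example 27 (Large lenses and open terms).** Let $\mathsf{Prop}$ be the type of small propositions. Define $FX:\equiv X\to\mathsf{Prop}$, with action by unique existence:
$$(f_*P)(y):\equiv\mathsf{isContr}\Big(\sum_{x:X}(fx=y)\times Px\Big).$$
Propositional extensionality supplies a unitor, so this is a closed lens with values in $U_1$.

It does not preserve composition. Push the full subset of $\mathbf 3$ along surjections $\mathbf 3\to\mathbf 2\to\mathbf 1$. In two steps we obtain a singleton and then the true proposition. In one step we obtain the false proposition. Smallness is therefore necessary.

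Under propositional resizing or excluded middle, $F$ is equivalent to a small operator. Theorem 1 thus fails if terms may use either axiom. Since excluded middle is consistent (Kapulkin and Lumsdaine 2020), $\mathbb T$ does not prove that *every* lens over $\mathcal U$ preserves composition.

**Example 28 (Other base graphs).** Unique existence is decidable for decidable predicates on finite sets. The same formula therefore makes $X\mapsto(X\to\mathbf 2)$ a closed small lens over the full subgraph of $\mathcal U$ on the finite sets, and it still fails to preserve composition. Thus Definition 3 cannot be extended to allow arbitrary full subgraphs.
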